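\documentclass[reqno, 11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Non-periodic non-dense trajectories]{Non-periodic non-dense
trajectories in triangular billiards via a convex pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Slipantschuk, Bandtlow and Just showed that, for an interval of base angles,
the billiard in an isosceles triangle induces a rotation on the base, and
deduced that some trajectories are neither periodic nor dense. We give a short
geometric proof, valid on their whole interval. It uses an unfolding made of
five triangles, three of which form a convex pentagon.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec1}

Billiards in polygons have a rich theory when all angles are rational multiples
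of $\pi$ \cite{MaTa}, while many basic questions are hard without this
assumption \cite{Gutk}. Ergodicity is known for a residual set of tables
\cite{KeMaSm}, and a recent preprint announces it for every triangle with an
irrational angle \cite{OAI}. Results of this kind describe almost every
trajectory and say little about the exceptional ones.

A hypothesis of Zemlyakov, recorded in \cite{Galp}, states that a trajectory
which is not periodic must be dense in the table. Galperin \cite{Galp} refuted
it for convex polygons by finding parallel beams of trajectories which exchange
two intervals. In his triangular example, however, the widths of the beams are
commensurable, as Tokarsky discovered \cite{Toka}. The case of triangles was
settled by Slipantschuk, Bandtlow and Just \cite{SBJ}, using a configuration
observed numerically in \cite{ZSBJ}. The purpose of this note is to give a
simpler proof of their results. Put
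\[
\omega=\frac{\cos(3\alpha)}{2\cos(\alpha)\cos(4\alpha)},\qquad
\phi_*=\arg\left(1-e^{-2i\alpha}+e^{-6i\alpha}\right).
\]
We shall see that the equation $\omega=1+2\cos(2\alpha)$ has exactly one
solution $\alpha_*$ in $(\pi/4,3\pi/10)$, that $\alpha_*<2\pi/7$, and that
$\alpha_*$ is the constant used in \cite{SBJ}.

\begin{theorem}[{\cite[Theorem 1]{SBJ}}]\label{thm}
Let $\alpha\in(\alpha_*,3\pi/10)$, and consider the isosceles triangle with
base $[0,1]$ and base angles $\alpha$. Then $\phi_*\in(0,\pi)$, and the first
return map of the billiard to the set of states leaving the base at angle
$\phi_*$ is the rotation
\[
x\mapsto x+\omega \mod 1 .
\]
\end{theorem}

As in \cite{SBJ}, the corners $x=0,1$ are singular points of this map, and so
is $x=1-\omega$, whose trajectory runs into a corner.

\begin{corollary}[{\cite[Corollary 2]{SBJ}}]\label{cor}
Let $\alpha\in(\alpha_*,3\pi/10)$ and suppose that
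$\cos(5\alpha)/\cos(3\alpha)$ is irrational. Then the triangle has
non-periodic trajectories which avoid a disc around the apex, and so are not
dense. The hypothesis holds for all but countably many $\alpha$ in this
interval, and in particular whenever $\alpha/\pi$ is an algebraic irrational.
\end{corollary}

The proof can be followed in Figure~\ref{fig}. Rays leaving the base $AB$
parallel to $AB_2$ are split by the vertex $A_1$ into two beams, which land on
the copies $A_1B_2$ and $A_1B$ of the base and cover them exactly. The symmetry
of the table then brings both beams back, in the opposite order. The main
point is that no other vertex obstructs the beams. For $C$ this is the
condition $\alpha>\alpha_*$. For $B_1$ and $C_1$ it is automatic, because the
pentagon $A_1CB_1C_1B_2$ is convex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.7, line join=round]
\coordinate (A) at (0,0);
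\coordinate (B) at (1,0);
\coordinate (C) at (0.5,0.640);
\coordinate (A1) at (1.242,0.970);
\coordinate (B1) at (0.359,1.440);
\coordinate (C1) at (1.101,1.770);
\coordinate (B2) at (1.911,1.713);
\coordinate (X) at (0.160,0);
\fill[red!30] (A)--(X)--(A1)--(B2)--cycle;
\fill[blue!15] (X)--(B)--(A1)--cycle;
\draw (A)--(B)--(C)--cycle;
\draw (B)--(A1) (A1)--(B1) (A1)--(C1);
\draw[very thick] (A1)--(C)--(B1)--(C1)--(B2)--cycle;
\draw[dashed] (A)--(B2) (X)--(A1);
\node[left] at (A) {$A$};
\node[right] at (B) {$B$};
\node[left] at (C) {$C$};
\node[below right] at (A1) {$A_1$};
\node[left] at (B1) {$B_1$};
\node[above] at (C1) {$C_1$};
\node[right] at (B2) {$B_2$};
\node[below] at (X) {\small $1-\omega$};
\node at (0.60,0.15) {$T_0$};
\node at (0.96,0.45) {$T_1$};
\node at (0.68,1.02) {$T_2$};
\node at (0.90,1.40) {$T_3$};
\node at (1.36,1.53) {$T_4$};
\end{tikzpicture}
\caption{The unfolding for $\alpha=52^\circ$, with the convex pentagon in bold.
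The long beam (red) and the short beam (blue) end on $A_1B_2$ and $A_1B$,
respectively.\label{fig}}
\end{figure}

The direction $\phi_*$, the two beams, and the use of the mirror symmetry
combined with time reversal are all taken from \cite{SBJ}. A related central
symmetry of beams was used earlier by Troubetzkoy \cite{Trou}. What differs
here is the proof that the beams exist. In \cite{SBJ} the angle $\phi_*$ is
defined by an implicit equation and estimated, after which the position and
angle of every bounce are computed and checked to be admissible. The authors
also remark that one could work out coordinates for the vertices of the
unfolding instead. Convexity replaces these verifications. What remains is to
evaluate one linear function at the two points $B_2$ and $C$, with no estimate
on $\phi_*$. The avoidance of the apex is then read off from the same picture.

Section~\ref{sec2} describes the unfolding, and Section~\ref{sec3} contains
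the proofs. No result of \cite{SBJ} is assumed.

\section{Notation and unfolding}\label{sec2}

We identify the plane with $\mathbb{C}$. The table $T_0=ABC$ has corners $A=0$
and $B=1$, both with angle $\alpha$, and its apex $C$ lies in the upper
half-plane. A trajectory is \emph{regular} if it meets no corner. To leave the
base at angle $\phi$ means to leave it with velocity $e^{i\phi}$. A bounce on
the base replaces the velocity by its complex conjugate.

Reflecting successively in $BC$, $A_1C$, $A_1B_1$ and $A_1C_1$ produces the
triangles
\[
T_1=A_1BC,\quad T_2=A_1B_1C,\quad T_3=A_1B_1C_1,\quad T_4=A_1B_2C_1,
\]
where each vertex carries the letter of the corner of which it is a copy.
Undoing the reflections maps each $T_j$ isometrically onto $T_0$. It folds any
segment which passes through $T_0,\dots,T_j$ in this order, and misses the
vertices, into a regular trajectory \cite{ZeKa}. The triangles $T_1,\dots,T_4$
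follow one another clockwise around $A_1$, each with angle $\alpha$ there, so
\begin{equation}\label{eq:fan}
B-A_1=e^{-2i\alpha},\qquad B_1-A_1=e^{-4i\alpha},\qquad
B_2-A_1=e^{-6i\alpha}.
\end{equation}

\section{Proof of results}\label{sec3}

We first locate $A_1$, $B_2$ and $C$ relative to the direction $\phi_*$. We
then follow the two beams through the unfolding, and finally complete them by
symmetry.

\subsection{Range of angles and induction angle}\label{subsec1}

Put $c=-2\cos(2\alpha)$. Since $\cos(3\alpha)/\cos(\alpha)=-(1+c)$ and
$2\cos(4\alpha)=c^2-2$, we have
\begin{equation}\label{eq:omega}
\omega=\frac{1+c}{2-c^2}.
\end{equation}
As $\alpha$ runs from $\pi/4$ to $3\pi/10$, the number $c$ increases from $0$
to $(\sqrt5-1)/2$, so $\omega$ increases strictly from $1/2$ to $1$. Hence
$\omega+c=1$ at exactly one angle $\alpha_*$ in $(\pi/4,3\pi/10)$. At $c=1/3$
we have $\omega+c=53/51>1$, and $\alpha=2\pi/7$ gives $c=0.445\ldots>1/3$, so
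$\alpha_*<2\pi/7$.\footnote{In \cite{SBJ}, $\alpha_*$ is the zero in
$(\pi/4,3\pi/10)$ of $\sin(7\alpha)-\sin(3\alpha)+\sin(\alpha)$. This
expression equals $(2-c^2)(\omega+c-1)\sin(\alpha)$, so the two definitions
agree.}
From now on $\alpha\in(\alpha_*,3\pi/10)$, and thus
\begin{equation}\label{eq:range}
0<\omega<1,\qquad \omega+c>1.
\end{equation}

Let $h\colon\mathbb{C}\to\mathbb{R}$ be the real-linear function with $h(1)=1$
and $h(e^{-2i\alpha})=\omega$.

\begin{lemma}\label{lem:order}
We have $h(A_1)=1-\omega$ and
\[
h(C)<h(A)=h(B_2)=0<h(A_1)<h(B)=1 .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:fan}) we have $A_1=1-e^{-2i\alpha}$, so
$h(A_1)=1-\omega\in(0,1)$. Using (\ref{eq:fan}) and
$e^{-6i\alpha}+e^{2i\alpha}=2\cos(4\alpha)e^{-2i\alpha}$, we find
\begin{align*}
B_2&=1-e^{-2i\alpha}+e^{-6i\alpha}=(1+c)-(2-c^2)e^{-2i\alpha},\\
C&=1-\frac{e^{-i\alpha}}{2\cos(\alpha)}=1-\frac{1+e^{-2i\alpha}}{2-c}.
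\end{align*}
So $h(B_2)=0$ by (\ref{eq:omega}), and $h(C)=(1-c-\omega)/(2-c)<0$ by
(\ref{eq:range}).
\end{proof}

The formula for $B_2$ also shows that $\operatorname{Im}B_2>0$, so
$\phi_*=\arg B_2\in(0,\pi)$. As $h(B_2)=0$, the level set $\ell_x=\{h=x\}$ is
the line through the real point $x$ with direction $e^{i\phi_*}$. We orient it
in this direction.

\subsection{The two beams}\label{subsec2}

\begin{lemma}\label{lem:beams}
If $1-\omega<x<1$, then $\ell_x$ passes through $T_0,T_1$ and exits through
$A_1B$. If $0<x<1-\omega$, then $\ell_x$ passes through $T_0,\dots,T_4$ and
exits through $A_1B_2$. In neither case does it meet a vertex on the way.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:order} tells us which vertices $\ell_x$ separates. In both cases
it separates $B$ from $A$ and $C$, so it enters $T_0$ through $AB$ and crosses
$BC$ into $T_1$. If $x>1-\omega$, it separates $B$ from $A_1$, and so leaves
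$T_1$ through $A_1B$.

If $x<1-\omega$, it separates $C$ from $A_1$, and so crosses $A_1C$ into the
pentagon $T_2\cup T_3\cup T_4=A_1CB_1C_1B_2$. The angles of this pentagon are
\[
3\alpha,\quad \pi-2\alpha,\quad 2\alpha,\quad 2\pi-4\alpha,\quad \alpha .
\]
They are all less than $\pi$ because $\pi/4<\alpha<\pi/3$, so the pentagon is
convex, and $\ell_x$ meets its boundary at only one further point. That point
is interior to $A_1B_2$, since $\ell_x$ separates $A_1$ from $B_2$. A chord
joining interior points of the two sides at $A_1$ crosses the diagonals
$A_1B_1$ and $A_1C_1$ in turn, away from their endpoints.
\end{proof}

\subsection{Proof of the theorem and its corollary}\label{subsec3}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $(a,b)$ be one of the intervals $(0,1-\omega)$ and $(1-\omega,1)$. For
$x\in(a,b)$, fold the segment of $\ell_x$ given by Lemma~\ref{lem:beams}. The
result is a regular trajectory $\gamma_x$ which leaves $x$ with velocity
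$e^{i\phi_*}$ and arrives at a point $p(x)$ of the base, with a velocity $v$
that is the same for all $x\in(a,b)$. By Lemma~\ref{lem:order}, $h$ maps the
exit side, $A_1B_2$ or $A_1B$, onto $[a,b]$. Hence $p$ is an affine bijection
from $(a,b)$ to $(0,1)$, and
\[
p(x')=1-p(x)\qquad\text{for } x'=a+b-x .
\]

Now apply the symmetry $z\mapsto 1-\bar z$ of the table to $\gamma_{x'}$ and
reverse time. Together these operations conjugate velocities. The new
trajectory therefore starts at $1-p(x')=p(x)$ with velocity $\bar v$, which
means that it is the continuation of $\gamma_x$. It arrives at $1-x'$ with
velocity $e^{-i\phi_*}$, and rebounds with velocity $e^{i\phi_*}$. The point of
return is thus
\[
1-x'=x+1-a-b=
\begin{cases}
x+\omega & \text{if } 0<x<1-\omega,\\
x+\omega-1 & \text{if } 1-\omega<x<1 .
\end{cases}
\]

To see that this is the first return, note that $h$ varies by
$\sin(\psi)/\sin(\phi_*)$ along a unit segment making an angle $\psi$ with
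$\ell_x$. The intermediate bounces on the base are crossings of $A_1B$,
$A_1B_2$ or $A_1B_1$, or mirror images of such crossings. Along these sides $h$
varies by $\omega$, $1-\omega$ and $1+c\omega$, respectively, the last because
$e^{-4i\alpha}=-1-ce^{-2i\alpha}$. None of these numbers is $1$, so none of the
bounces has angle $\phi_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $1/\omega=1+\cos(5\alpha)/\cos(3\alpha)$, the hypothesis says that
$\omega$ is irrational. Take $x\in(0,1)$ with $x+n\omega\notin\mathbb{Z}$ for
all $n\in\mathbb{Z}$. By Theorem~\ref{thm}, the trajectory leaving $x$ at angle
$\phi_*$ is regular for all time and bounces at infinitely many different
points. It is therefore not periodic.

This trajectory is made of pieces $\gamma_y$ and their mirror images, and the
mirror symmetry fixes the apex. So it suffices to keep the unfolded pieces a
fixed distance from the copy of the apex in each triangle, which is $C$ in
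$T_0,T_1,T_2$ and $C_1$ in $T_3,T_4$. They lie in the closed half-plane
$h\geq0$, which does not contain $C$. Their parts in the pentagon lie in the
closed triangle $A_1CB_2$, which by convexity does not contain the corner
$C_1$. Hence the trajectory avoids a disc around the apex.

As $\omega$ is strictly increasing, it is rational for only countably many
$\alpha$. For the last assertion we use, as in \cite{SBJ}, the
Gelfond--Schneider theorem \cite[Chapter~10]{Niven}: if $u\neq0,1$ is algebraic
and $\beta$ is an algebraic irrational, then every value of $u^\beta$ is
transcendental. If $\omega$ is rational, then $c=-e^{2i\alpha}-e^{-2i\alpha}$
is algebraic by (\ref{eq:omega}), and so is $e^{i\alpha}=(-1)^{\alpha/\pi}$.
Thus $\alpha/\pi$ cannot be an algebraic irrational.
\end{proof}

\end{document}
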